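\documentclass[11pt,a4paper]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\widehat X_{\phi,\psi}}
\newcommand{\wt}{\widetilde}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\title{Canonical height spectra of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The canonical heights of a point under all compositions of two rational maps have a closure of Hausdorff dimension at most $s_0$, a number determined by the degrees. Peng found points where this dimension is positive, for maps sharing periodic critical points. We weaken the hypotheses of that theorem and replace positivity by the optimal lower bound. We then dispense with periodic points. For every map $\phi$ and almost every map $\psi$ over a number field, the dimension is at least $s_0-\varepsilon$ at \emph{every} algebraic point. Unless both maps are quadratic, it equals $s_0$ at almost every algebraic point, with positive finite Hausdorff measure. For polynomials we give an exact formula, valid for all pairs and all points. We also exhibit a single pair whose spectra have dimensions dense in $[0,s_0]$.
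\end{abstract}

\section{Introduction}
Let $K$ be a number field, and let $\phi,\psi\in K(t)$ have degrees $d_\phi,d_\psi\ge2$. The \emph{completed height spectrum} of $P\in\PP(\overline\Q)$ is
\[
\X(P)=\overline{\{\widehat h_u(P):u\text{ a nonempty composition of }\phi,\psi\}}\subseteq\mathbb R,
\]
where $\widehat h_u$ is the canonical height of Call--Silverman~\cite{CS}. Its elements are the values at $P$ of Kawaguchi's sequence heights~\cite{Kaw}. Throughout, we define $d$ and $s_0\in(0,1]$ by
\[
d=\max\{d_\phi,d_\psi\},\qquad d_\phi^{-s_0}+d_\psi^{-s_0}=1.
\]

Peng~\cite{Peng} introduced these spectra and showed that $\dim_H\X(P)\le s_0$. In the other direction, \cite[Theorem~1]{Peng} gives points with $\dim_H\X(P)>0$. It requires a common periodic critical point for every archimedean or bad place, together with the nonvanishing of a discrepancy $\Lambda$. The proof passes to high iterates, as in the height ping-pong of Bell--Huang--Peng--Tucker~\cite{BHPT}, and the bound deteriorates accordingly. The value $s_0$ is reached in \cite{Peng} for a cubic family and for a monomial pair. Beaumont~\cite{Bea} avoids iterates in the ping-pong argument by working with whole height functions, but this does not control their values at a given point.

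Our first result is the sharp form of Peng's criterion. Let $k_v$ be the residue field at a finite place $v$. A homogeneous lift has \emph{nonconstant reduction} at $v$ if its two forms are $v$-integral and their reductions are linearly independent. This is weaker than \emph{good reduction}, which asks for integrality and a unit resultant. We call $v$ \emph{bad} if one of the two chosen lifts fails to have good reduction there. We call $z\in\PP(\mathbb C_v)$ \emph{remote} if the degree of its reduction over $k_v$ has a prime factor larger than $d$. Finally, $w_v=[K_v:\Q_v]/[K:\Q]$.

\begin{maintheorem}\label{thm:criterion}
Fix lifts $\wt\phi,\wt\psi$ over $K$, and a finite set $S$ of places, including the archimedean ones, outside which both lifts have nonconstant reduction. Let $r,s\ge1$, and define $\rho>0$ by $d_\phi^{-r\rho}+d_\psi^{-s\rho}=1$. For each $v\in S$, let $\alpha_v\in\PP(K)$ be a fixed point of both $\phi^r$ and $\psi^s$ whose multipliers satisfy
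\begin{equation}\label{eq:attract}
d_\phi^{-r\rho}\log|(\phi^r)'(\alpha_v)|_v+d_\psi^{-s\rho}\log|(\psi^s)'(\alpha_v)|_v<0,
\end{equation}
where $\log0=-\infty$. Write $\wt\phi^r(\wt\alpha_v)=\lambda_{\phi,v}\wt\alpha_v$ and $\wt\psi^s(\wt\alpha_v)=\lambda_{\psi,v}\wt\alpha_v$ for a representative $\wt\alpha_v$, and assume that
\[
\Lambda=\sum_{v\in S}w_v\left(\frac{\log|\lambda_{\phi,v}|_v}{d_\phi^r-1}-\frac{\log|\lambda_{\psi,v}|_v}{d_\psi^s-1}\right)\ne0.
\]
Then there are disks $U_v\subset\PP(\mathbb C_v)$ about the points $\alpha_v$ such that
\[
\mathcal H^\rho\bigl(\X(P)\bigr)>0,\qquad\text{and so}\qquad\dim_H\X(P)\ge\rho,
\]
whenever all $K$-conjugates of $P$ lie in $U_v$ for each $v\in S$ and are remote at each bad place outside $S$. Such points $P$ exist.
\end{maintheorem}

In the situation of \cite[Theorem~1]{Peng}, both multipliers vanish and $S$ contains every bad place. The conclusion then applies to all $K$-rational points near the $\alpha_v$. If $r=s=1$, the dimension is exactly $s_0$. For every $r$ and $s$, the bound $\rho$ is attained; see Proposition~\ref{prop:sharp}.

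Pairs with a common periodic point are special. The next theorem treats typical pairs, and its first part covers all starting points at once. Fix an integral basis of $\mathcal O_K$. Let $\mathcal B_e(H)$ be the set of lifts of degree $e$ over $\mathcal O_K$ whose coefficients have all coordinates in $[-H,H]$. We say that a property holds for \emph{almost every algebraic point} if
\[
\lim_{k\to\infty}\ \liminf_{T\to\infty}\ \varrho(k,T)=1,
\]
where $\varrho(k,T)$ is the proportion, among the $\Q$-irreducible $f\in\mathbb Z[t]$ of degree $k$ with coefficients in $[-T,T]$, of those whose roots all have the property.

\begin{maintheorem}\label{thm:generic}
Fix $K$, the degrees $d_\phi,d_\psi\ge2$, and $\varepsilon>0$. Consider either of the following families.
\begin{itemize}
\item[\textup{(A)}] The map $\phi\in K(t)$ is arbitrary but fixed, and $\wt\psi\in\mathcal B_{d_\psi}(H)$.
\item[\textup{(B)}] $\wt\phi\in\mathcal B_{d_\phi}(H^a)$ and $\wt\psi\in\mathcal B_{d_\psi}(H)$, for a fixed $a>0$ with $a\ne(d_\phi-1)/(d_\psi-1)$.
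\end{itemize}
As $H\to\infty$, a proportion tending to $1$ of the pairs have both of the following properties.
\begin{enumerate}
\item For every $P\in\PP(\overline\Q)$,
\[
s_0-\varepsilon\le\dim_H\X(P)\le s_0.
\]
\item If $(d_\phi,d_\psi)\ne(2,2)$, then for almost every algebraic point $P$,
\[
\dim_H\X(P)=s_0,\qquad0<\mathcal H^{s_0}\bigl(\X(P)\bigr)<\infty.
\]
\end{enumerate}
\end{maintheorem}

For unequal degrees, one may take $a=1$ in (B). The difficulty in Theorem~\ref{thm:generic} comes from the large primes dividing the resultants. Their effect on the height can be as large as the discrepancy itself. We show that the orbit of a remote point never feels these primes, and that an arbitrary orbit feels them only rarely.

For polynomials we can compute the dimension in all cases. Let $\Omega=\{\phi,\psi\}^{\mathbb N}$, with the letters regarded as formal symbols. Let $\mu$ be the Bernoulli measure that gives the letter $\theta$ the weight $d_\theta^{-s_0}$. For $\omega=(\theta_1,\theta_2,\ldots)$, put $\omega_n=\theta_n\circ\cdots\circ\theta_1$ and $D_n=\deg\omega_n$, with $\omega_0=\operatorname{id}$, and set
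\begin{equation}\label{eq:pi}
q_n=\frac1{D_{n-1}}-\frac1{D_n},\qquad\pi(\omega)=\sum_{n:\ \theta_n=\phi}q_n\in[0,1].
\end{equation}
The map $\pi$ depends only on the degrees.

\begin{maintheorem}\label{thm:poly}
Let $\phi,\psi\in K[t]$ have leading coefficients $a_\phi,a_\psi$, and let $z\in K$. For $\omega\in\Omega$, let $V(\omega)$ be the finite set of places at which $|\omega_n(z)|_v\to\infty$. Put
\[
\delta_v=\frac{\log|a_\phi|_v}{d_\phi-1}-\frac{\log|a_\psi|_v}{d_\psi-1},\qquad
\Omega^*(z)=\Bigl\{\omega\in\Omega:\sum_{v\in V(\omega)}w_v\delta_v\ne0\Bigr\}.
\]
Then
\[
\dim_H\X(z)=\dim_H\pi\bigl(\Omega^*(z)\bigr).
\]
Moreover, $\mathcal H^{s_0}(\X(z))>0$ if and only if $\mu(\Omega^*(z))>0$.
\end{maintheorem}

Since $K$ may be enlarged, this covers every algebraic $z$. The two parts of \cite[Theorem~2]{Peng} fall under the cases $\Omega^*(z)=\varnothing$ and $\Omega^*(z)=\Omega$. In the second, positivity improves to $\dim_H\X(z)=s_0$.

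Peng~\cite[Section~6]{Peng} asks which dimensions occur when the starting point varies and both individual orbits are infinite. The answer can be a dense set.

\begin{maintheorem}\label{thm:dense}
Let
\[
\phi(t)=\frac{64(t^6+1)(t-1)}{t^3(t+1)},\qquad\psi(t)=\frac{64(t^6+1)(t-2)}{t^3(t+2)},
\]
so that $s_0=\log2/\log7$. For every rational $\xi\in[0,1]$, there is an algebraic point $P$, with infinite orbit under each map, such that $\dim_H\X(P)=\xi s_0$.
\end{maintheorem}

Section~\ref{sec:prelim} compares the spectrum with the self-similar set $\pi(\Omega)$. A comparison of this kind is used for the cubic family in \cite[Section~4.2]{Peng}, and Hindes~\cite{Hin} uses a related affine model of leading terms to prove freeness. Here we also have to allow the cylinders to overlap. Section~\ref{sec:criteria} proves Theorem~\ref{thm:criterion} and two criteria that involve no periodic points. Section~\ref{sec:generic} deduces Theorem~\ref{thm:generic} using the sieve of Ekedahl~\cite{Eke} and Poonen~\cite{Poo}. Theorems~\ref{thm:poly} and~\ref{thm:dense} are proved in Section~\ref{sec:cases}, and Section~\ref{sec:discussion} lists what remains open.

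\section{Preliminaries}\label{sec:prelim}

\subsection{Heights}
We write $h$ for the absolute logarithmic Weil height, and we normalize $|\cdot|_v$ to extend a standard absolute value of $\Q$. For background, see \cite{Sil}.

Fix $P$, and put $F(\omega)=\lim_nh(\omega_n(P))/D_n$. Let $h'$ be a function on the composition orbit of $P$ with $h'-h$ bounded. We take $h'=h$ except in the proof of Theorem~\ref{thm:poly}. Given real numbers $c_\phi,c_\psi$, put $\Lambda=c_\phi-c_\psi$ and define the \emph{errors}
\[
e_n(\omega)=\frac{h'(\omega_n(P))-d_{\theta_n}h'(\omega_{n-1}(P))}{d_{\theta_n}-1}-c_{\theta_n}.
\]
They are uniformly bounded, and $e_n$ depends only on the first $n$ letters. Since $q_n=(d_{\theta_n}-1)/D_n$ and $\sum q_n=1$, telescoping gives
\begin{equation}\label{eq:expansion}
F(\omega)=h'(P)+c_\psi+\Lambda\pi(\omega)+\sum_{n\ge1}q_ne_n(\omega).
\end{equation}
The sequences beginning with a word $u$ form a cylinder of measure $(\deg u)^{-s_0}$, on which $F$ varies by $O(1/\deg u)$. Thus $F$ is continuous. As periodic sequences are dense, $F(\Omega)=\X(P)$. Covering by long cylinders also shows that
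\begin{equation}\label{eq:upper}
\mathcal H^{s_0}(F(A))\le C\mu(A)\qquad\text{for all Borel sets }A\subseteq\Omega.
\end{equation}
This contains the upper bound of \cite{Peng}.

\subsection{Local contributions}
For $\theta\in\{\phi,\psi\}$ and $z\in\PP(\mathbb C_v)$ with representative $\wt z$, put
\[
\beta_{\theta,v}(z)=\frac{\log\|\wt\theta(\wt z)\|_v-d_\theta\log\|\wt z\|_v}{d_\theta-1},
\]
where $\|\cdot\|_v$ is the maximum norm. This function is bounded and locally Lipschitz. If $L/K$ is finite and $Q\in\PP(L)$, then
\begin{equation}\label{eq:local}
\frac{h(\theta(Q))-d_\theta h(Q)}{d_\theta-1}=\sum_v\frac{w_v}{[L:K]}\sum_{\iota:L\to\mathbb C_v}\beta_{\theta,v}(\iota Q),
\end{equation}
where $\iota$ runs over the $K$-embeddings.

Suppose that $v$ is finite and $\wt\theta$ is $v$-integral. A \emph{hole} of $\wt\theta$ is a common zero in $\PP(\overline{k_v})$ of its two reduced forms. The usual resultant identities give
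\begin{equation}\label{eq:resultant}
\log|\Res\wt\theta|_v\le\beta_{\theta,v}(z)\le0,
\end{equation}
and $\beta_{\theta,v}(z)\ne0$ exactly when $z$ reduces to a hole.

\subsection{Hausdorff dimension}
We use two standard facts from \cite[Chapters~4 and~7]{Fal}. The first is the mass distribution principle: a set carrying a nonzero measure that gives every short interval $I$ mass $O(|I|^s)$ has positive $\mathcal H^s$-measure. The second is the product bound $\dim_H(E\times E')\le\dim_HE+\overline{\dim}_BE'$, where $\overline{\dim}_B$ is upper box dimension.

The map $\pi$ is the coding map of the similarities $x\mapsto1-(1-x)/d_\phi$ and $x\mapsto x/d_\psi$. They send $[0,1]$ into $[\frac12,1]$ and $[0,\frac12]$, leaving a gap of length
\[
\gamma=1-d_\phi^{-1}-d_\psi^{-1}\ge0.
\]
For every interval $I$ we have
\begin{equation}\label{eq:frostman}
\mu(\pi^{-1}(I))\le(d+2)|I|^{s_0}.
\end{equation}
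To see this, assume $0<|I|<1$, and consider the words whose degree first reaches $1/|I|$. Each has measure at most $|I|^{s_0}$. The corresponding images of $[0,1]$ have disjoint interiors and length greater than $|I|/d$, so at most $d+2$ of them meet $I$.

\begin{lemma}\label{lem:compare}
Suppose that $\Lambda\ne0$.
\begin{enumerate}
\item If $2\sup_{n,\omega}|e_n(\omega)|<\gamma|\Lambda|$, then $\X(P)$ is bi-Lipschitz equivalent to $\pi(\Omega)$. In particular, $0<\mathcal H^{s_0}(\X(P))<\infty$.
\item If $e_n(\omega)\to0$ exponentially fast for all $\omega$ in a set of positive measure, then $\mathcal H^{s_0}(\X(P))>0$.
\item For each $\varepsilon>0$ there is $\eta>0$, depending only on $\varepsilon$ and the degrees, such that $\dim_H\X(P)\ge s_0-\varepsilon$ whenever
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N|e_n(\omega)|\le\eta|\Lambda|\qquad\text{for $\mu$-almost all }\omega.
\]
\end{enumerate}
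\end{lemma}

\begin{proof}
Let $\sigma$ be the shift on $\Omega$. For $n\ge0$ put
\[
m_n(\omega)=\bigl|\pi(\sigma^n\omega)-\tfrac12\bigr|,\qquad r_n(\omega)=D_n\sum_{j>n}q_je_j(\omega).
\]
Then
\begin{equation}\label{eq:tail}
|r_n|\le\sup_{j>n}|e_j|,\qquad|r_n|\le\sum_{j\ge1}2^{1-j}|e_{n+j}|.
\end{equation}
Say that $\omega,\omega'$ \emph{split at $n$} if their longest common prefix has length $n$. In that case
\begin{align*}
|\pi(\omega)-\pi(\omega')|&=\bigl(m_n(\omega)+m_n(\omega')\bigr)/D_n\ge\gamma/D_n,\\
F(\omega)-F(\omega')&=\Lambda\bigl(\pi(\omega)-\pi(\omega')\bigr)+\bigl(r_n(\omega)-r_n(\omega')\bigr)/D_n.
\end{align*}
These relations give the bi-Lipschitz equivalence in (i). The measure bounds follow from \eqref{eq:frostman} and \eqref{eq:upper}.

Call the time $n$ \emph{safe} for $\omega$ if $|r_n(\omega)|\le\frac12|\Lambda|m_n(\omega)$. If $\omega,\omega'$ split at a time that is safe for both, then
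\begin{equation}\label{eq:safe}
|F(\omega)-F(\omega')|\ge\tfrac12|\Lambda|\,|\pi(\omega)-\pi(\omega')|.
\end{equation}

(ii) By \eqref{eq:frostman} and the Borel--Cantelli lemma, almost every $\omega$ has $m_n(\omega)\ge n^{-2/s_0}$ for all large $n$. By \eqref{eq:tail}, the sequences with only finitely many unsafe times therefore have positive measure. So there are an integer $N$ and a set $A$ of positive measure whose elements share their first $N$ letters and have no unsafe time $n\ge N$. Inequality \eqref{eq:safe} holds throughout $A$. Hence $\mu(A\cap F^{-1}(I))=O(|I|^{s_0})$ by \eqref{eq:frostman}, and the mass distribution principle applies.

(iii) Choose $\nu\in(0,\frac12)$ with $\nu+\mathsf H(\nu)\le\varepsilon$, where $\mathsf H$ is the binary entropy function. Then choose $\eta$ with
\[
(d+2)(2\sqrt\eta)^{s_0}+4\sqrt\eta<\nu.
\]
At an unsafe time, either $m_n<\sqrt\eta$ or $|r_n|>\frac12|\Lambda|\sqrt\eta$. By the ergodic theorem and \eqref{eq:frostman}, times of the first kind almost surely have density at most $(d+2)(2\sqrt\eta)^{s_0}$. By \eqref{eq:tail} and the boundedness of the errors, the averages of $|r_n|$ almost surely have upper limit at most $2\eta|\Lambda|$. So times of the second kind have upper density at most $4\sqrt\eta$. We obtain an integer $N_0$ and a set $A$ of positive measure whose elements have at most $\nu N$ unsafe times $n<N$, for every $N\ge N_0$.

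Let $I$ be an interval of length $2^{-N}$ with $N\ge N_0$. Sort the sequences in $A$ by their set of unsafe times $n<N$ and by the letters $\theta_{n+1}$ at those times. There are at most $2^{\mathsf H(\nu)N}2^{\nu N}\le2^{\varepsilon N}$ classes. Two sequences in one class either share their first $N$ letters or split at a time safe for both. If $F$ sends both into $I$, their images under $\pi$ are thus within $\max\{1,2/|\Lambda|\}2^{-N}$ of each other. Applying \eqref{eq:frostman} to each class gives
\[
\mu(A\cap F^{-1}(I))=O\bigl(2^{\varepsilon N}2^{-s_0N}\bigr)=O\bigl(|I|^{s_0-\varepsilon}\bigr).
\]
The mass distribution principle finishes the proof.
\end{proof}

Errors that decay doubly exponentially have no effect on dimension, even on null sets.

\begin{lemma}\label{lem:negligible}
Let $A\subseteq\Omega$ and $G:A\to\mathbb R$. Suppose that $\epsilon_n(\omega)$ depends only on the first $n$ letters, and that $|\epsilon_n|\le C\exp(-c(3/2)^n)$ on $A$ for some $c,C>0$. Put $g=\sum_nq_n\epsilon_n$. Then
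\[
\dim_H(G+g)(A)=\dim_HG(A).
\]
\end{lemma}

\begin{proof}
For each $n$, the set $g(A)$ is covered by $2^n$ intervals of length $2C\exp(-c(3/2)^n)$. Its upper box dimension is therefore zero. Since $(G+g)(A)$ lies in a Lipschitz image of $G(A)\times g(A)$, its dimension is at most that of $G(A)$. For the reverse inequality, write $G=(G+g)-g$.
\end{proof}

\section{General criteria}\label{sec:criteria}

A map with nonconstant reduction follows the reduced map as long as the orbit avoids the holes. Benedetto~\cite{Ben} used such orbits to study wandering domains. For us, the point is that one condition on the residue degree avoids the holes for all words simultaneously.

\begin{lemma}\label{lem:remote}
Suppose that both lifts have nonconstant reduction at $v$, and let $z$ be remote. Then $u(z)$ is remote and $\beta_{\phi,v}(u(z))=\beta_{\psi,v}(u(z))=0$ for every word $u$.
\end{lemma}

\begin{proof}
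Let $(A,B)$ be the reduction of $\wt\theta$, and let $\bar z$ be that of $z$. Let $\ell>d$ be a prime dividing $[k_v(\bar z):k_v]$. The nonzero form $B$ has degree less than $\ell$, so it does not vanish at $\bar z$. Hence $\beta_{\theta,v}(z)=0$, and $\theta(z)$ reduces to $y=A(\bar z)/B(\bar z)$. The form $A-yB$ vanishes at $\bar z$, and it is nonzero by linear independence. Thus $[k_v(\bar z):k_v(y)]\le d<\ell$. It follows that $\ell$ divides $[k_v(y):k_v]$, so $\theta(z)$ is remote. Now use induction on the length of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Since $\widehat X_{\phi^r,\psi^s}(P)\subseteq\X(P)$, we may apply Section~\ref{sec:prelim} to the pair $\phi^r,\psi^s$, with the composed lifts. Its exponent is $\rho$. In this proof, $\theta$ denotes one of these two iterates. Put $c_\theta=\sum_{v\in S}w_v\beta_{\theta,v}(\alpha_v)$. We have
\[
\beta_{\phi^r,v}(\alpha_v)=\frac{\log|\lambda_{\phi,v}|_v}{d_\phi^r-1}-\log\|\wt\alpha_v\|_v,
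\]
and likewise for $\psi^s$. So $c_{\phi^r}-c_{\psi^s}$ is the number $\Lambda$ in the statement.

For $v\in S$, let $\chi_v$ be a coordinate vanishing at $\alpha_v$. By \eqref{eq:attract}, we can choose numbers $\kappa_{\theta,v}>|\theta'(\alpha_v)|_v$ with $\sum_\theta d_\theta^{-\rho}\log\kappa_{\theta,v}<0$. For some $b>0$,
\[
|\chi_v(\theta(z))|_v\le\kappa_{\theta,v}|\chi_v(z)|_v\qquad\text{whenever }|\chi_v(z)|_v<b.
\]
The strong law of large numbers gives $M\ge1$, $\kappa<1$ and a set $A$ of positive measure on which
\[
\kappa_{\theta_1,v}\cdots\kappa_{\theta_n,v}\le M\kappa^n\qquad(n\ge0,\ v\in S).
\]
Let $U_v=\{|\chi_v|_v<b/M\}$. By induction, $|\chi_v(\omega_n(z))|_v<b\kappa^n$ for $z\in U_v$ and $\omega\in A$.

Let $P$ be as in the statement. By Lemma~\ref{lem:remote} and \eqref{eq:resultant}, the places outside $S$ contribute nothing to \eqref{eq:local} along the orbit of $P$. Since $\beta_{\theta,v}$ is locally Lipschitz, we get $e_n(\omega)=O(\kappa^n)$ on $A$. Lemma~\ref{lem:compare}(ii) now gives positive $\mathcal H^\rho$-measure.

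It remains to produce $P$. Choose a prime $\ell>d$ and points $a_v\in K\cap U_v$. By weak approximation, there is a monic $f\in K[t]$ of degree $\ell$ with two properties. At each $v\in S$, it is as close as we wish to $(t-a_v)^\ell$. At each of the finitely many bad places outside $S$, it is integral with irreducible reduction. Any root of $f$ will do.
\end{proof}

We now drop the periodic points and allow the orbit to move arbitrarily at the places of $S$. For a finite set $S$ containing the archimedean places, outside which the lifts are integral, put
\begin{gather*}
c_\theta=\sum_{v\in S}w_v\sup\beta_{\theta,v},\qquad\Lambda_S=c_\phi-c_\psi,\\
E_S=\max_\theta\sum_{v\in S}w_v\bigl(\sup\beta_{\theta,v}-\inf\beta_{\theta,v}\bigr),\qquad
R_S=-\sum_{v\notin S}w_v\log|\Res\wt\phi\cdot\Res\wt\psi|_v.
\end{gather*}
With this choice of $c_\phi,c_\psi$, the error $e_n$ differs by at most $E_S$ from the contribution to \eqref{eq:local} of the bad places outside $S$.

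\begin{proposition}\label{prop:most}
Suppose that both lifts have nonconstant reduction outside $S$, and that $2E_S<\gamma|\Lambda_S|$. Then $\X(P)$ is bi-Lipschitz equivalent to $\pi(\Omega)$ whenever all conjugates of $P$ are remote at the bad places outside $S$. The same conclusion holds for almost every algebraic point.
\end{proposition}

\begin{proof}
Suppose that, at each bad place outside $S$, the proportion of $K$-conjugates of $P$ that are not remote is at most $\tau$. Lemma~\ref{lem:remote}, \eqref{eq:local} and \eqref{eq:resultant} give $|e_n|\le E_S+\tau R_S$. So Lemma~\ref{lem:compare}(i) applies if $\tau$ is small enough. This proves the first assertion.

For the second, view $f\in\mathbb Z[t]$ as a binary form of degree $k$. As $T\to\infty$, almost all such forms with coefficients in $[-T,T]$ are irreducible over $\Q$, and they equidistribute modulo each prime. Let $v\notin S$ be a bad place, of residue characteristic $p$. The reduction $\bar f$ is zero with limiting probability $p^{-k-1}$. Otherwise the roots of $f$ reduce to those of $\bar f$, with multiplicities.

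Let $y$ be a point of degree $j$ over $\mathbb F_p$. The probability that $\bar f$ is nonzero and vanishes to order at least $i$ at $y$ is at most $p^{-ij}$. There are at most $p^j+1$ such points $y$. Hence the expected number of roots of $\bar f$ of degree $j$, counted as zero when $\bar f=0$, is at most $(p^j+1)/(p^j-1)\le3$.

If a root of $f$ is not remote, the degree $j$ of its reduction over $\mathbb F_p$ has no prime factor exceeding $\max\{d,[K:\Q]\}$. There are only $(\log k)^{O(1)}$ such $j\le k$. By Markov's inequality, with limiting probability tending to $1$ as $k\to\infty$, at most $\sqrt k$ roots fail to be remote at each of the finitely many places concerned. A root of an irreducible $f$ has at least $k/[K:\Q]$ conjugates over $K$. We may therefore take $\tau=[K:\Q]/\sqrt k$, which tends to $0$.
\end{proof}

An arbitrary orbit may meet the holes infinitely often. The following condition limits the frequency. Call a bad place $v\notin S$ \emph{$n$-transient} if the two letters can be labelled $\theta,\theta'$ so that:
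\begin{itemize}
\item the lift $\wt\theta'$ has good reduction at $v$;
\item no hole of $\wt\theta$ is a hole of the composed lift $\wt u$, for any word $u$ of length at most $n$ in which $\theta'$ is applied first.
\end{itemize}

\begin{proposition}\label{prop:all}
Let $\varepsilon$ and $\eta$ be as in Lemma~\ref{lem:compare}\textup{(iii)}. Suppose that every bad place outside $S$ is $n$-transient, and that
\[
E_S+dR_S/n<\eta|\Lambda_S|.
\]
Then $\dim_H\X(P)\ge s_0-\varepsilon$ for every $P\in\PP(\overline\Q)$.
\end{proposition}

\begin{proof}
Fix a bad place $v\notin S$ and any $z\in\PP(\mathbb C_v)$, and let $\omega$ be random with law $\mu$. We count the nonzero terms among
\[
\beta_{\theta_{j+1},v}(\omega_j(z)),\qquad0\le j<n.
\]
Call $j$ a \emph{visit} if $\omega_j(z)$ reduces to a hole of $\wt\theta$. The $j$th term is nonzero exactly when $j$ is a visit and $\theta_{j+1}=\theta$.

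Suppose instead that a visit $j$ is followed by $\theta'$. Take a representative of $\omega_j(z)$ of norm one. By transience, its image under $\wt\theta_i\circ\cdots\circ\wt\theta_{j+1}$ has norm one for $j<i\le n$. All the remaining terms then vanish.

Consequently, if there are at least $m$ nonzero terms, each of the first $m$ visits is followed by $\theta$. Whether $j$ is a visit depends only on the first $j$ letters, so this event has probability at most $d_\theta^{-ms_0}$. The expected number of nonzero terms is thus at most
\[
\sum_{m\ge1}d_\theta^{-ms_0}=(d_{\theta'}/d_\theta)^{s_0}\le d.
\]

Apply this to every conjugate of $P$ at every bad place outside $S$. By \eqref{eq:local} and \eqref{eq:resultant},
\[
\int\sum_{j=1}^n|e_j|\,d\mu\le nE_S+dR_S.
\]
This holds for every starting point, and in particular for $\omega_{kn}(P)$. So the same number bounds the conditional expectation of $\sum_{kn<j\le(k+1)n}|e_j|$ given the first $kn$ letters. The strong law for bounded martingale differences gives
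\[
\limsup_{N\to\infty}\frac1N\sum_{j=1}^N|e_j|\le E_S+dR_S/n
\]
almost surely. Now apply Lemma~\ref{lem:compare}(iii).
\end{proof}

\section{Generic pairs}\label{sec:generic}

We check that almost all pairs satisfy the hypotheses of the last two propositions. Densities are taken in boxes centered at the origin, in coordinates given by the integral basis, with all sides tending to infinity.

\begin{lemma}[Ekedahl, Poonen]\label{lem:sieve}
Let $Z\subset\mathbb A^N_{\mathcal O_K}$ be closed, with generic fiber of codimension at least $2$. Consider the points of $\mathcal O_K^N$ that reduce into $Z$ at some place of residue characteristic greater than $M$. Their upper density tends to $0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Suppose first that $K=\Q$ and that $Z$ is defined by two integer polynomials that are coprime over $\Q$. Then this is \cite[Lemma~5.1]{Poo}, applied in each orthant. In general, choose polynomials $f,g$ over $\mathcal O_K$ that vanish on $Z$ and are coprime over $K$. Their norms are integer polynomials in $N[K:\Q]$ coordinates. Over $\overline\Q$, a linear change of variables writes each norm as the product of the conjugate polynomials, in disjoint sets of variables. The two norms are therefore coprime, and the first case applies to them.
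\end{proof}

In family (A), fix a lift of $\phi$ over $\mathcal O_K$ and put $a=0$. In both families, the coefficients of the varying lifts are the coordinates of an affine space. The integral points of this space at which a resultant vanishes have density zero.

\begin{lemma}\label{lem:transient}
Fix $n\ge1$ and $\delta>0$. There is a finite set $S$ of places such that, apart from a set of pairs of upper density at most $\delta$, both lifts have nonconstant reduction outside $S$ and every bad place outside $S$ is $n$-transient.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the following closed subsets of the coefficient space over $\mathcal O_K$:
\begin{enumerate}
\item for each varying lift $\wt\theta$, the locus where its two forms are linearly dependent;
\item in family (B), the locus where both resultants vanish;
\item for each varying lift $\wt\theta$, and each word $u$ of length at most $n$ in which the other letter is applied first, the locus $Z_u$ where $\wt\theta$ and $\wt u$ have a common zero in $\PP$.
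\end{enumerate}
On the generic fiber, the first locus has codimension $d_\theta\ge2$ and the second has codimension $2$. The set $Z_u$ is closed because $\PP$ is proper. It lies in the absolutely irreducible hypersurface $\Res\wt\theta=0$. To show that it has codimension at least $2$, we only need one point of this hypersurface outside $Z_u$.

Say $\theta=\psi$. Take the fixed $\wt\phi$ in family (A), and any $\wt\phi$ with nonzero resultant in family (B). Choose $b\in\PP(\overline K)$ not periodic for $\phi$, and a nonzero linear form $\lambda$ vanishing at $b$. Put
\[
\wt\psi(X,Y)=\lambda(X,Y)^{d_\psi}\,\wt\phi(\wt b).
\]
The only zero of $\wt\psi$ is $b$, and $\wt\psi$ sends every other point to $\phi(b)$. By induction on the length of $u$, the vector $\wt u(\wt b)$ is nonzero and represents $\phi^j(b)$ for some $j\ge1$. So this pair is not in $Z_u$.

Now apply Lemma~\ref{lem:sieve} to $Z$. Let $S$ consist of the archimedean places and those of residue characteristic at most $M$, for $M$ large. In family (A), take $M$ so large that $\wt\phi$ has good reduction outside $S$.
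\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\eta$ be given by Lemma~\ref{lem:compare}(iii). Put
\[
\kappa=\frac a{d_\phi-1}-\frac1{d_\psi-1}\ne0,
\]
and fix $n$ with $2d(ad_\phi+d_\psi)/n<\eta|\kappa|$. Given $\delta>0$, take $S$ from Lemma~\ref{lem:transient} and discard the exceptional pairs.

At each finite $v\in S$, the varying coefficients equidistribute in $\mathcal O_v$. After division by $H^a$ or $H$, their coordinates equidistribute in a real cube. The zero set of a nonzero polynomial is closed and has measure zero in either setting. So, after discarding a further set of upper density at most $\delta$, there is $c>0$ independent of $H$ such that
\begin{align*}
|\Res\wt\phi|_v,\ |\Res\wt\psi|_v&\ge c&&(v\in S\text{ finite}),\\
|\Res(H^{-a}\wt\phi)|_v,\ |\Res(H^{-1}\wt\psi)|_v&\ge c&&(v\text{ archimedean}).
\end{align*}
At the finite places of $S$, \eqref{eq:resultant} gives $\beta_{\theta,v}=O(1)$. At the archimedean places, the rescaled lifts lie in a compact set of lifts with nonzero resultant. Hence, uniformly on $\PP(\mathbb C)$,
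\[
\beta_{\phi,v}=\frac{a\log H}{d_\phi-1}+O(1),\qquad\beta_{\psi,v}=\frac{\log H}{d_\psi-1}+O(1).
\]
The archimedean weights $w_v$ sum to $1$, and $\Res\wt\theta$ has degree $2d_\theta$ in the coefficients. Using the product formula for the last estimate, we obtain
\[
E_S=O(1),\qquad\Lambda_S=\kappa\log H+O(1),\qquad R_S\le2(ad_\phi+d_\psi)\log H+O(1),
\]
uniformly over the remaining pairs.

For large $H$, Proposition~\ref{prop:all} applies and gives (i). If $(d_\phi,d_\psi)\ne(2,2)$, then $\gamma>0$, so Proposition~\ref{prop:most} applies and gives (ii). The pairs failing either conclusion have upper density at most $2\delta$, and $\delta$ was arbitrary.
\end{proof}

\section{Polynomial and rational cases}\label{sec:cases}

\subsection{Polynomial cases}
We sort the sequences by the places where they escape, as in the proof of \cite[Theorem~2(i)]{Peng}, and then keep track of the main term in \eqref{eq:expansion}.

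\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $S$ consist of the archimedean places and those where $z$ or some coefficient is not integral. The orbit of $z$ is integral outside $S$, so $V(\omega)\subseteq S$. For $v\in S$, choose $B_v\ge2$ such that both maps satisfy
\[
|\theta(y)|_v\ge|y|_v^{3/2},\qquad\log|\theta(y)|_v=d_\theta\log|y|_v+\log|a_\theta|_v+O(|y|_v^{-1})
\]
for $|y|_v>B_v$. On the orbit of $z$, the function
\[
h'(y)=\sum_{v\in S}w_v\log\max\{|y|_v,B_v\}
\]
differs from $h$ by a bounded amount.

For $V\subseteq S$ and $m\ge0$, let $A_{V,m}$ be the set of $\omega$ with $V(\omega)=V$ and $|\omega_m(z)|_v>B_v$ for all $v\in V$. These countably many Borel sets cover $\Omega$. Fix one of them, and take
\[
c_\theta=\sum_{v\in V}w_v\frac{\log|a_\theta|_v}{d_\theta-1}-\sum_{v\in S\setminus V}w_v\log B_v,\qquad\text{so that}\qquad\Lambda=\sum_{v\in V}w_v\delta_v.
\]
For $\omega\in A_{V,m}$ and $v\in S\setminus V$, we have $|\omega_n(z)|_v\le B_v$ for all $n$. For $v\in V$, we have $|\omega_{m+n}(z)|_v\ge2^{(3/2)^n}$. So the errors $e_n$ satisfy the hypothesis of Lemma~\ref{lem:negligible} on $A_{V,m}$. By \eqref{eq:expansion},
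\[
\dim_HF(A_{V,m})=\begin{cases}\dim_H\pi(A_{V,m}),&\Lambda\ne0,\\0,&\Lambda=0.\end{cases}
\]
The sets with $\Lambda\ne0$ have union $\Omega^*(z)$. Countable stability of Hausdorff dimension gives the formula.

If $\mu(\Omega^*(z))>0$, one of these sets has positive measure, and Lemma~\ref{lem:compare}(ii) applies. If $\mu(\Omega^*(z))=0$, then $F(\Omega^*(z))$ is $\mathcal H^{s_0}$-null by \eqref{eq:upper}, and the rest of the spectrum has dimension zero.
\end{proof}

The formula shows that the exponent in Theorem~\ref{thm:criterion} is optimal, even under the stronger hypotheses of \cite[Theorem~1]{Peng}.

\begin{proposition}\label{prop:sharp}
Let $r,s\ge1$, $d_\phi>r$ and $d_\psi>s$. There are polynomials over $\Q$ of these degrees satisfying the hypotheses of Theorem~\ref{thm:criterion}, with good reduction outside $S$ and with each $\alpha_v$ critical for both maps, such that $\dim_H\X(P)=\rho$ for every $P\in\Q$ sufficiently close to all the $\alpha_v$.
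\end{proposition}

\begin{proof}
By interpolation, choose $\phi_0,\psi_0\in\Q[t]$ of degrees at most $r$ and $s$, with derivative zero at $0$, that cyclically permute $0,1,\ldots,r-1$ and $0,-1,\ldots,1-s$, respectively. Put
\[
\phi=\phi_0+Nt^{d_\phi-r+1}\prod_{i=1}^{r-1}(t-i),\qquad\psi=\psi_0+N't^{d_\psi-s+1}\prod_{i=1}^{s-1}(t+i),
\]
where $N,N'$ are large integers chosen so that $\delta_\infty\ne0$. Both maps at least double the modulus on the region $|t|>r+s$. This region contains $\psi(i)$ for $0<i<r$ and $\phi(-i)$ for $0<i<s$.

Use the lifts $(Y^{d_\theta}\theta(X/Y),Y^{d_\theta})$, and let $S$ consist of the real place and the bad primes. Take $\alpha_\infty=0$, and $\alpha_p=\infty$ for the primes $p\in S$. Since $\delta_p=0$ outside $S$, the product formula gives $\Lambda=\sum_p\delta_p=-\delta_\infty\ne0$.

Let $P$ be close to these centers. Every sequence escapes at the primes of $S$. At the real place, a sequence stays bounded exactly when it is a concatenation of the blocks $\phi^r$ and $\psi^s$. By the product formula again, these concatenations form $\Omega^*(P)$. The set $\pi(\Omega^*(P))$ is self-similar with ratios $d_\phi^{-r},d_\psi^{-s}$ and satisfies the open set condition. Its dimension is therefore $\rho$, and Theorem~\ref{thm:poly} applies.
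\end{proof}

\subsection{Rational cases}
For the pair in Theorem~\ref{thm:dense}, both maps act in the same way on the relevant $2$-adic valuations. A periodic valuation then prescribes the steps at which the choice of letter affects the height.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Use the lifts
\[
\bigl(64(X^6+Y^6)(X-bY),\ X^3Y^3(X+bY)\bigr),
\]
with $b=1$ for $\phi$ and $b=2$ for $\psi$. Up to sign and a power of $2$, the resultant is $b^6+1$. So the bad primes are $2$, $5$ and $13$.

Suppose that $|t|_2=2^x$ with $|x|>1$. Then $|t-b|_2=|t+b|_2$, so both maps satisfy
\[
|\theta(t)|_2=2^{g(x)},\qquad g(x)=3|x|-6.
\]
Also $\log\|\wt\theta(t,1)\|_2=\log|t^3(t+b)|_2+\log^+|\theta(t)|_2$. Hence $\beta_{\theta,2}(t)$ depends only on $\theta$ and $x$, and
\begin{equation}\label{eq:clock}
\beta_{\phi,2}(t)-\beta_{\psi,2}(t)=\begin{cases}0,&x>1,\\\frac16\log2,&x<-1.\end{cases}
\end{equation}

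Write $\xi=j/k$ with integers $0\le j\le k$ and $k\ge1$. The inverse branches $y\mapsto\pm(y+6)/3$ of $g$ send $[-3,3]$ onto $\pm[1,3]$. Compose $k$ of them, exactly $j$ having the minus sign, and let $x_0\in\Q$ be the fixed point of the composition. The sequence $x_n=g^n(x_0)$ has period $k$, with $j$ negative terms per period. It avoids $\pm1$, since these points are not periodic for $g$. Thus $1<|x_n|\le3$.

Put $P=2^{-x_0}3^8/65$. Its conjugates differ from it by roots of unity, so all of them satisfy
\[
|P|_2=2^{x_0},\qquad|P|_5>1,\qquad|P|_{13}>1,\qquad|P|_\infty>12.
\]
At $5$ and $13$, the region $|t|_v>1$ is invariant and $\beta_{\theta,v}$ vanishes on it. At the archimedean place, for $|t|>12$, we have $|\theta(t)|\ge|t|^3$ and $\beta_{\theta,\infty}(t)=\log2+O(|t|^{-1})$. In particular, $P$ has infinite orbit under each map.

Here $q_n=6\cdot7^{-n}$. Combining \eqref{eq:expansion}, \eqref{eq:local} and \eqref{eq:clock} gives
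\[
F(\omega)=C+\log2\sum_{n:\ x_{n-1}<0,\ \theta_n=\phi}7^{-n}+\sum_{n\ge1}q_n\epsilon_n(\omega),
\]
where $C$ is independent of $\omega$ and the archimedean errors $\epsilon_n$ satisfy the hypothesis of Lemma~\ref{lem:negligible}. The values of the middle sum form the attractor of $2^j$ similarities of ratio $7^{-k}$ with disjoint images. Its dimension is $j\log2/(k\log7)=\xi s_0$, and Lemma~\ref{lem:negligible} completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

Proposition~\ref{prop:most} can be checked by hand for small coefficients. Take the lifts $(X^3,Y^3)$ and $(7X^3+XY^2,\,X^2Y+7Y^3)$ over $\Q$, and $S=\{\infty\}$. The two maps have no common critical point. Here $\gamma=\frac13$, $|\Lambda_S|=\frac12\log8$ and $E_S\le\frac12\log\frac43$. So almost every algebraic point has a spectrum of dimension $\log2/\log3$.

Theorem~\ref{thm:poly} shows that the sufficient condition for dimension zero in \cite[Theorem~2(i)]{Peng} is not necessary. Let $\phi=t^2$ and $\psi=2(t-b)^2+b$, with $b=2^{10}+2^{-10}$. Then $\delta_v\ne0$ exactly at the places above $2$ and $\infty$. At such a place, every point outside the disk $|t|_v\le2|b|_v$ escapes, and the preimages of this disk under $\phi$ and $\psi$ are disjoint. So at most one sequence fails to escape there. By the product formula, $\Omega^*(z)$ is finite, and every spectrum of this pair has dimension zero.

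Positive $\mathcal H^{s_0}$-measure is the hypothesis of the orbit-counting theorem \cite[Theorem~3]{Peng}. Theorem~\ref{thm:generic}(ii) verifies it for typical pairs and points, and Theorem~\ref{thm:poly} characterizes it for polynomials.

It is natural to ask whether $\dim_H\X(P)=s_0$ for every algebraic $P$ as soon as the semigroup has no finite orbit. We do not prove this. For the pairs in Theorem~\ref{thm:generic}, the loss of $\varepsilon$ remains at the exceptional points, which may include those of $\PP(K)$, and at all points when both maps are quadratic. The theorem also omits the ratio $a=(d_\phi-1)/(d_\psi-1)$, which is the case of equal degrees and boxes of equal size, among others. There the discrepancy is typically bounded and need not dominate the archimedean fluctuations. Finally, Theorem~\ref{thm:dense} concerns a new pair. It does not decide which dimensions occur for the particular cubic pair discussed in \cite[Section~6]{Peng}.

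\end{document}
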